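\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\cS}{\mathcal S}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Iso}{\mathit{Iso}}
\newcommand{\ve}{\varepsilon}

\title{Partial mirror symmetry, absorption and presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Everitt and Fountain gave a presentation for the reflection monoid of a finite
real reflection group and a graded atomic system of subspaces. We prove their
theorem directly, by showing that a product of atoms absorbs every atom and
every unit that restricts to the identity on its domain. The only outside input
is the classical description of a reflection group by its chambers. We also
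correct the range of an index in one family of relations, and find that the
grading is not needed.
\end{abstract}

\section*{Introduction}

A partial symmetry forgets whatever happens outside its domain, and a
presentation has to know how to forget. For reflection monoids this turns out to
be nearly all that it has to know.

These monoids were introduced by Everitt and Fountain in \cite{EF10}. Their
elements are the restrictions of the members of a reflection group $W$ to the
subspaces in a system $\cS$. The main theorem of \cite[\S3]{EF13} presents them
by generators and relations. Its forerunners include the presentations of Popova
\cite{Popova} for the symmetric inverse monoid and of FitzGerald
\cite{FitzGerald} for the uniform block permutations. Different presentations
are known for Renner monoids \cite{Godelle} and for the Boolean reflection
monoids \cite{DLL}.

The proof in \cite{EF13} is in stages. First comes a presentation for the
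semilattice $\cS$. This is fed, along with the Coxeter presentation and
Steinberg's theorem on isotropy groups \cite{Steinberg}, into a theorem of
Easdown, East and FitzGerald on factorizable inverse monoids \cite{EEF} (since
widely generalized in \cite{CDEGZ}). Out comes a much larger presentation than
the one wanted, and the surplus generators and relations are then eliminated. We
know of no other proof of the general theorem.

Here we work in the monoid defined by the final presentation, and in no other
presented monoid. Say that $u$ \emph{absorbs} $g$ when $ug=u$. We show that a
product of atoms absorbs the atoms containing its domain, then the reflections
fixing its domain, and then all the elements of $W$ fixing its domain. Each step
takes a paragraph, and the theorem follows in two lines of calculation. There is
no presentation for the semilattice, no intermediate presentation and nothing to
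eliminate. Neither \cite{EEF} nor \cite{Steinberg} is invoked.

What is new is the route, and the individual moves have a history. Writing an
element as an idempotent times a unit is the starting point of \cite{EEF}.
Moving relations around by conjugation, passing to an independent subset of
atoms, and the calculation in Lemma~\ref{lem:absorb}(ii) all have counterparts
in \cite[\S\S2.1, 3]{EF13}. The descent in Lemma~\ref{lem:absorb}(iii) is a
metric form of the classical argument for Steinberg's theorem over the reals
(compare \cite[\S1.12]{Humphreys}).

One correction is needed. Our references are to the arXiv version of
\cite{EF13}, where the relations \emph{(Idem3)} are imposed for
$3\le k\le\rk\cS$. The upper limit should be $\rk\cS+1$, in agreement with the
semilattice presentation of \cite[\S2.1]{EF13}. With the smaller limit the
statement is false (Example~\ref{eg:square}), so it is the corrected statement
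that we prove.

Section~\ref{sec:monoids} fixes notation, \S\ref{sec:presentation} contains the
theorem and all of its proof, and \S\ref{sec:examples} has two examples.

\section{Reflection monoids}
\label{sec:monoids}

Let $V$ be a finite dimensional real vector space and $W\subset GL(V)$ a finite
reflection group, acting on the right. Fix a $W$-invariant inner product. Let
$T$ be the set of reflections in $W$, and call the fixed hyperplane $H_t$ of
$t\in T$ a \emph{mirror}. The \emph{chambers} are the components of the
complement of the mirrors, and $S\subseteq T$ consists of the reflections in the
walls of one chamber. We quote the following from
\cite[Chapter~V, \S\S3.1--3.2]{Bourbaki} or \cite[Chapter~1]{Humphreys}.

\begin{description}
\item[(W1).] $W$ is presented by the generators $S$ and the relations
$(st)^{m_{st}}=1$ for $s,t\in S$, where $m_{st}$ is the order of $st$. Every
reflection is conjugate to a member of $S$.
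\item[(W2).] $W$ is simply transitive on the chambers. In particular, if $p$
lies on no mirror and $w\ne1$, then $p$ and $pw$ are on opposite sides of some
mirror.
\end{description}
As the generators are involutions, (W1) is also a presentation of $W$ as a
monoid.

A \emph{system} for $W$ is a $W$-stable set $\cS$ of subspaces that contains $V$
and is closed under intersection. Write $1_X$ for the identity map of $X$,
viewed as a partial map of $V$, and $W_X$ for the subgroup fixing $X$ pointwise.
The \emph{reflection monoid} is
\[
M(W,\cS)=\{1_Xw\mid X\in\cS,\ w\in W\}
\]
under composition of partial maps, where $1_Xw$ is the restriction of $w$ to
$X$. Directly from the definition,
\begin{gather}
1_X1_Y=1_{X\cap Y},\qquad w^{-1}1_Xw=1_{Xw},\label{eq:rules}\\
1_Xw=1_Yw'\iff X=Y\text{ and }w'w^{-1}\in W_X.\label{eq:equal}
\end{gather}

Suppose that $\cS$ is finite. Its \emph{atoms} are the maximal members of
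$\cS\setminus\{V\}$, and it is \emph{atomic} when each member is an intersection
of atoms, the empty intersection being $V$. A set of atoms is \emph{independent}
when omitting any one of them enlarges the intersection. The \emph{rank}
$\rk\cS$ is the largest $r$ for which $\cS$ contains a chain
$V=X_0\supsetneq X_1\supsetneq\cdots\supsetneq X_r$. In \cite{EF13} the system
is ordered by reverse inclusion, so that joins there are intersections here. It
is also assumed there to be graded, in which case the two notions of rank agree.

\section{A presentation for reflection monoids}
\label{sec:presentation}

The presentation depends on some choices, which are those of \cite[\S3]{EF13}.

\begin{description}
\item[(P1).] Let $\cS$ be a finite atomic system with atoms $A$. For each $k$
choose a set $O_k$ of representatives for the $W$-orbits on the $k$-element
subsets of $A$. We regard $O_1$ as a subset of $A$.
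\item[(P2).] Spell each $w\in W$ as a word in $S$. This word is also written
$w$, and its reverse $w^{-1}$.
\item[(P3).] Introduce a letter $[b]$ for each $b\in O_1$. For any other atom
$a$ choose $b\in O_1$ and $w\in W$ with $a=bw$, and let $[a]$ be the word
$w^{-1}[b]w$. For each $e\in\cS$ choose atoms with intersection $e$, and let
$\ve_e$ be the product of their words in some order.
\item[(P4).] Choose $s_1,\ldots,s_\ell\in S$ whose mirrors represent the
$W$-orbits of mirrors; equivalently, choose one from each conjugacy class of
reflections. Let $\Iso$ be the set of pairs $(e,s_i)$ with $e$ maximal, under
inclusion, among the members of $\cS$ contained in $H_{s_i}$.
\end{description}

\begin{theorem}[Everitt--Fountain]
\label{thm:main}
Let $W$ be a finite real reflection group and $\cS$ a finite atomic system for
$W$. Then $M(W,\cS)$ has a presentation with
\begin{align*}
\text{generators:}\quad&s\ \ (s\in S),\qquad [a]\ \ (a\in O_1).\\
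\text{relations:}\quad
&(st)^{m_{st}}=1\quad(s,t\in S),&&\text{(Units)}\\
&[a]^2=[a]\quad(a\in O_1),&&\text{(Idem1)}\\
&[a_1][a_2]=[a_2][a_1]\quad(\{a_1,a_2\}\in O_2),&&\text{(Idem2)}\\
&[a_1]\cdots[a_{k-1}]=[a_1]\cdots[a_{k-1}][a],&&\text{(Idem3)}\\
&s[a]=[as]s\quad(s\in S,\ a\in A),&&\text{(RefIdem)}\\
&\ve_es=\ve_e\quad((e,s)\in\Iso).&&\text{(Iso)}
\end{align*}
Here (Idem3) is imposed whenever $\{a_1,\ldots,a_{k-1},a\}\in O_k$ with
$3\le k\le\rk\cS+1$, the $a_i$ are independent, and
$a_1\cap\cdots\cap a_{k-1}\subseteq a$.
\end{theorem}

Let $N$ be the monoid with this presentation. Send each $s$ to itself and each
generator $[a]$ to $1_a$. By \eqref{eq:rules} the word $[a]$ then goes to $1_a$
for every atom, and by \eqref{eq:rules} and \eqref{eq:equal} all the relations
are respected. So we have a homomorphism $\pi:N\to M(W,\cS)$, which we must show
to be bijective. By (W1) and \emph{(Units)} we may treat each $w\in W$ as a unit
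of $N$, with $\pi(w)=w$.

\begin{lemma}
\label{lem:conj}
In $N$ we have $w^{-1}[a]w=[aw]$ for all $a\in A$ and $w\in W$, and
(Idem1)--(Idem3) hold without the restriction to orbit representatives.
\end{lemma}

\begin{proof}
The formula is \emph{(RefIdem)} when $w\in S$, and $S$ generates $W$. Thus
conjugating a relation by $w$ replaces each atom $a$ in it by $aw$, and $W$
preserves inclusions and independence.
\end{proof}

In particular the $[a]$ are commuting idempotents. So for $B\subseteq A$ we can
put $[B]=\prod_{a\in B}[a]$, with $[\varnothing]=1$, and then
\[
[B][C]=[B\cup C],\qquad w^{-1}[B]w=[Bw].
\]
Moving units to the right, every element of $N$ takes the form $[B]w$. Its image
under $\pi$ is $1_Xw$, where $X=\bigcap B$. As $\cS$ is atomic, $\pi$ is onto.

\begin{lemma}
\label{lem:absorb}
Let $B\subseteq A$ and $X=\bigcap B$. Then in $N$ the element $[B]$ absorbs
\begin{itemize}
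\item[(i)] $[a]$, for every atom $a\supseteq X$;
\item[(ii)] every reflection $t$ with $H_t\supseteq X$;
\item[(iii)] every $w\in W_X$.
\end{itemize}
\end{lemma}

\begin{proof}
(i). We may assume that $a\notin B$. Take $C\subseteq B$ minimal subject to
$\bigcap C\subseteq a$. By minimality $C$ is independent, so intersecting its
members one at a time gives a strictly descending chain, and $|C|\le\rk\cS$.
Also $|C|\ge2$, since $a$ contains neither $V$ nor another atom. Hence
$[C][a]=[C]$ by \emph{(Idem3)} and Lemma~\ref{lem:conj}. Now multiply on the
left by $[B]$.

(ii). After conjugating both $[B]$ and $t$ we may assume that $t$ is one of the
$s_i$. Enlarge $X$ to a maximal member $e$ of $\cS$ contained in $H_t$, so that
$(e,t)\in\Iso$. The atoms used to form $\ve_e$ all contain $X$, so (i) and
\emph{(Iso)} give
\[
[B]t=[B]\ve_et=[B]\ve_e=[B].
\]

(iii). As $X$ is not a finite union of proper subspaces, there is an $x\in X$
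lying only on those mirrors that contain $X$. Let $U$ be an open ball centred at
$x$ that misses all the other mirrors, and choose $p\in U$ on no mirror at all.
We use induction on the distance $|pw-p|$, which takes finitely many values.
There is nothing to prove for $w=1$. Otherwise, by (W2), some mirror $H_t$
separates $p$ from $pw$. As $w$ fixes $x$, both points lie in $U$. So $H_t$
meets $U$, and therefore contains $X$. Thus $wt\in W_X$, and if $v$ is a unit
normal to $H_t$ then
\[
|pwt-p|^2=|pw-p|^2+4(p,v)(pw,v)<|pw-p|^2 .
\]
By induction $[B]wt=[B]$, whence $[B]w=[B]t=[B]$ by (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only injectivity remains. If $[B]w$ and $[C]w'$ have the same image, then by
\eqref{eq:equal} the sets $B$ and $C$ have the same intersection $X$, and
$w'w^{-1}\in W_X$. Parts (i) and (iii) of Lemma~\ref{lem:absorb} give in turn
\begin{gather*}
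[B]=[B][C]=[C][B]=[C],\\
[B]w=[B](w'w^{-1})w=[C]w'.\qedhere
\end{gather*}
\end{proof}

\begin{remarks}
Keeping track of where each hypothesis was used gives a little more.
\begin{enumerate}
\item We needed \emph{(Idem3)} only when $\{a_1,\ldots,a_{k-1}\}$ is minimal
subject to its intersection lying in $a$. This condition is $W$-invariant, so
the other relations in the family can be dropped. When the atoms are hyperplanes
it says that the normals to $a_1,\ldots,a_{k-1},a$ form a minimal linearly
dependent set. For such systems we recover the reduction to minimally dependent
sets made in \cite[\S\S2.3, 3]{EF13}.

\item We needed \emph{(RefIdem)} only for the formula in Lemma~\ref{lem:conj}.
It can be replaced by the relations $g[a]=[a]g$, where $a\in O_1$ and $g$ runs
through generators for the setwise stabilizer of $a$. Indeed these hold in
$M(W,\cS)$, and they make $w^{-1}[a]w$ depend only on the atom $aw$. It is thus
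equal to $[aw]$, and the formula follows for all atoms. Reductions of this kind
are made case by case in \cite[\S\S4--5]{EF13}.

\item The geometry of $V$ entered only in Lemma~\ref{lem:absorb}(iii). Suppose
instead that $(W,S)$ is any Coxeter system acting faithfully on a set, and that
$\cS$ is a finite atomic system of subsets. Let $H_t$ be the fixed point set of
$t$, and let the $s_i$ represent the conjugacy classes of reflections. If each
$W_X$ with $X\in\cS$ is generated by the reflections it contains, then (iii) is
immediate from (ii) and the rest of the proof is unchanged. This is the variant
applied to Renner monoids in \cite[\S6]{EF13}.
\end{enumerate}
\end{remarks}

\section{Examples}
\label{sec:examples}

\begin{example}[the Boolean monoid of type $A$]
Let the symmetric group permute the coordinates of $\mathbb R^n$, with $n\ge2$
and $s_i=(i,i+1)$, and let $\cS$ consist of the coordinate subspaces. The atoms
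are the hyperplanes $a_i=\{x_i=0\}$. No atom contains an intersection of others,
so \emph{(Idem3)} is empty. Take $O_1=\{a_1\}$ and $O_2=\{\{a_1,a_2\}\}$, and
write $z=[a_1]$, so that $[a_2]=s_1zs_1$. The stabilizer of $a_1$ is generated
by $s_2,\ldots,s_{n-1}$, and $\Iso$ has the one member $(a_1\cap a_2,s_1)$. By
Remark~2, the relations are \emph{(Units)} together with
\[
z^2=z,\qquad s_iz=zs_i\ \ (i\ge2),\qquad zs_1zs_1=s_1zs_1z=zs_1z.
\]
This is Popova's presentation, in the form given in \cite[\S4]{EF13}.
\end{example}

\begin{example}[the square, and the range of $k$]
\label{eg:square}
Let $W=W(B_2)$ be the symmetry group of a square, and let $\cS$ consist of the
plane, the four mirrors and the zero subspace. This system is atomic, graded by
codimension, and of rank $2$. The range $3\le k\le\rk\cS$ would therefore give
no \emph{(Idem3)} relations at all.

The atoms fall into two orbits: the axes $a_1,a_2$ and the diagonals $d_1,d_2$.
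Map the generators to the multiplicative monoid $\{0,1\}$, sending the generator
for the diagonals to $0$ and all the others to $1$. The target consists of
commuting idempotents, every $s$ goes to $1$, and the image of $[a]$ depends
only on the orbit of $a$. So every family of relations other than
\emph{(Idem3)} is respected. But $[a_1][a_2]$ goes to $1$ and $[a_1][a_2][d_1]$
goes to $0$, although both words represent $1_{\{0\}}$ in $M(W,\cS)$. The
relations with $k=\rk\cS+1$ thus cannot be omitted in general.

What is presented without them here is the monoid $U_W$ of Arcis \cite{Arcis},
whose idempotents correspond to the reflection subgroups of $W$ rather than to
the intersections of mirrors.
\end{example}

\end{document}
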